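# A Probabilistic Characterization of the Classical Bivariate Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the systems of orthogonal polynomials in two variables that have a positive product formula whose support shrinks to a point at the identity. This classifies the families that can be the characters of a continuous two-variable polynomial hypergroup. The measure is assumed only to have compact support, and no differential equation is assumed. Up to an affine map there are exactly six families, all among Koornwinder's analogues of the Jacobi polynomials. They live on the disk, the parabolic biangle, the triangle, the square, the region between a parabola and two tangents, and the deltoid.

*Mathematics Subject Classification:* 33C50; 43A62; 60J05

## 1 Introduction

Hoare and Rahman [10] built a Markov chain from repeated throws of dice and found that its eigenfunctions are bivariate Krawtchouk polynomials, of a kind studied earlier by Griffiths [9]. Their wider aim was to use statistical models to single out the significant families of multivariate polynomials. Can such a requirement really decide which families are 'classical'?

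In one continuous variable it can. Gasper [8] found when the Jacobi polynomials have a positive product formula, and Connett, Markett and Schwartz [4, 5] showed that such a formula, with a condition on its support, characterizes them. Connett and Schwartz [6] began the corresponding study in two variables, and Koornwinder and Schwartz [15] added further examples. As far as we know, the classification has remained open. We carry it out here.

**The statistical model.** Let $\mu$ be a probability measure with compact support $H\subset\mathbb R^2$. Let $\mathcal P$ be a family of complex polynomials, orthogonal in $L^2(\mu)$, with exactly $n+1$ members of each degree $n$. Suppose that $P(e)=1$ for some $e\in H$ and all $P\in\mathcal P$.

If a transition kernel $K$ has the members of $\mathcal P$ as eigenfunctions, evaluation at $e$ shows that its eigenvalues are $\int P(y)K(e,dy)$. The chain is thus determined by its step from $e$. We ask that this step can be chosen freely, and that a short step from $e$ means a short step from every state.

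**(H1)** For all $x,y\in H$ there is a probability measure $\sigma_{x,y}$ on $H$ such that
$$P(x)P(y)=\int P\,d\sigma_{x,y},\qquad P\in\mathcal P. \tag{1.1}$$

**(H2)** For each $x\in H$, $\ \sup\{|z-x|:z\in\operatorname{supp}\sigma_{x,y}\}\to0$ as $y\to e$ in $H$.

Under (H1), the kernels with eigenfunctions $\mathcal P$ are exactly the mixtures of the kernels $x\mapsto\sigma_{x,y}$. This is the *hypergroup property* of [1]. Both conditions hold whenever $\mathcal P$ is the set of characters of a compact hypergroup on $H$ with identity $e$ and Haar measure $\mu$.

**Example.** Let the state be the trace of a matrix $U\in SU(3)$. Fix $V\in SU(3)$ with trace $y$, and move to the trace of $UgVg^{-1}$, where $g$ is uniformly distributed. The state space is the deltoid, $e=3$, and $\mathcal P$ consists of the normalized characters.

Section 2 lists the six families and states the theorem. In Section 3 we extract diffusion operators from (1.1). The proof then falls into three cases, treated in Sections 4–6. Section 7 discusses the parameters and earlier work.

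## 2 Classical orthogonal polynomials in two variables

Let $R_n^{(\alpha,\beta)}$ be the Jacobi polynomial normalized to equal $1$ at $1$, and let $0\le k\le n$. We use Koornwinder's numbering [13].

**I. The disk** $|z|\le1$, with weight $(1-|z|^2)^\alpha$ and $e=1$. The polynomials are $z^jR_i^{(\alpha,j)}(2|z|^2-1)$, $i,j\ge0$, and their conjugates.

**III. The parabolic biangle** $\eta^2\le\xi\le1$, with weight $(1-\xi)^\alpha(\xi-\eta^2)^\beta$ and $e=(1,1)$. The polynomials are
$$R_{n-k}^{(\alpha,\beta+k+1/2)}(2\xi-1)\,\xi^{k/2}R_k^{(\beta,\beta)}(\eta/\sqrt\xi).$$

**IV. The triangle** $0\le\eta\le\xi\le1$, with weight $(1-\xi)^\alpha(\xi-\eta)^\beta\eta^\gamma$ and $e=(1,1)$. The polynomials are
$$R_{n-k}^{(\alpha,\beta+\gamma+2k+1)}(2\xi-1)\,\xi^kR_k^{(\beta,\gamma)}(2\eta/\xi-1).$$

**V. The square** $[-1,1]^2$, with a product of Jacobi weights and $e=(1,1)$. The polynomials are $R_{n-k}^{(\alpha,\beta)}(\xi)R_k^{(\gamma,\delta)}(\eta)$.

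**VI. The parabola with two tangents.** This is the range of $(\xi,\eta)=(\cos\theta_1+\cos\theta_2,\ \cos\theta_1\cos\theta_2)$, with weight $(1-\xi+\eta)^\alpha(1+\xi+\eta)^\beta(\xi^2-4\eta)^\gamma$ and $e=(2,1)$. The polynomials $p_{n,k}=\xi^{n-k}\eta^k+\cdots$ come from orthogonalizing $1,\xi,\eta,\xi^2,\xi\eta,\eta^2,\dots$.

**VII. The deltoid.** This is the range of $z=\sum_1^3\exp(i\theta_j)$ for $\sum\theta_j=0$, with weight $(27-18|z|^2+8\operatorname{Re}z^3-|z|^4)^\alpha$, $\alpha>-5/6$, and $e=3$. The polynomial $p_{i,j}$ is $z^i\bar z^j$ minus its projection on the polynomials of lower degree.

**Theorem.** *If (H1) and (H2) hold, then after an affine change of variables $\mu$, $e$ and $\mathcal P$ are, up to normalization, those of one of the classes I, III, IV, V, VI, VII. Each of these classes occurs.*

That each class occurs is known (see Section 7). To prove that there are no others we use three published results.

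**(A)** (Bakry, Orevkov and Zani [2, Theorem 2.21 and Section 3].) Let $\Omega\subset\mathbb R^2$ be bounded, connected and equal to the interior of its closure. Let $\Gamma$ be a symmetric matrix of polynomials of degree at most $2$, positive definite on $\Omega$. Suppose that a square-free factor $F$ of $\det\Gamma$ vanishes on $\partial\Omega$ and divides $\Gamma\nabla F$. Then, up to an affine map, $\Omega$ is a square, a disk, a triangle, a region between coaxial parabolas (one may be a line), the loop of a nodal cubic, or one of six regions with cusps. These six are VI, VII and the regions (a)–(d) of Section 6.

**(B)** (Koornwinder [12, 13].) In classes VI and VII, let $\Gamma$ be the image of the Euclidean cometric in the variables $\theta_j$, let $\rho$ be the weight, and put $L=\rho^{-1}\operatorname{div}(\rho\Gamma\nabla)$. The polynomials are eigenfunctions of $L$, with eigenvalues proportional respectively to
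$$n(n+\alpha+\beta+2\gamma+2)+k(k+\alpha+\beta+1),\qquad i^2+ij+j^2+(3\alpha+\tfrac32)(i+j). \tag{2.1}$$
In class VII they are also eigenfunctions of a differential operator $\mathcal D$ of order three, with eigenvalues
$$(i-j)(2i+j+3\alpha+\tfrac32)(i+2j+3\alpha+\tfrac32). \tag{2.2}$$

**(C)** (See [19].) On a connected open subset of the plane or the round sphere, every first integral of the geodesic flow that is polynomial in the momenta is a polynomial in the linear first integrals.

## 3 Generators of the chains

The members of $\mathcal P$ are nonzero in $L^2(\mu)$ and orthogonal. Hence those of degree at most $n$ form a basis of the polynomials of degree at most $n$, and *no nonzero polynomial vanishes on $H$*. Those of degree $n$ span the space $\mathcal V_n$ of orthogonal polynomials of degree $n$, which depends only on $\mu$.

From (1.1) we get $(\max_H|P|)^2\le\max_H|P|$, so $|P|\le1$ on $H$. Bessel's inequality for the indicator of a Borel set $S$ then gives
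$$\mu(S)=0\quad\text{if infinitely many }P\in\mathcal P\text{ equal }1\text{ on }S. \tag{3.1}$$
In particular $e$ is not isolated in $H$. So the closed cone
$$\mathcal T=\{\lim (y_n-e)/\varepsilon_n:\ y_n\in H,\ \varepsilon_n\downarrow0\}$$
is not $\{0\}$.

For $y,v\in\mathbb R^2$ define linear operators on polynomials by
$$T_yP=P(y)P,\qquad L_vP=\partial_vP(e)\,P.$$
They commute and do not raise degrees. They are real, because $T_yf(x)=\int f\,d\sigma_{x,y}$ on $H\times H$. They satisfy
$$T_yf(x)=T_xf(y),\qquad L_vf(e)=\partial_vf(e),\qquad \int L_vf\,d\mu=0. \tag{3.2}$$
By Taylor's formula,
$$L_v=\sum_\nu c_\nu(x)\partial^\nu,\qquad c_\nu(x)=\frac1{\nu!}L_v[(\cdot-x)^\nu](x),\qquad \deg c_\nu\le|\nu|. \tag{3.3}$$
A *generator* will mean a positive linear combination of operators $L_v$ with $v\in\mathcal T$.

**Lemma 1.** *A generator has the form $L=\sum\Gamma^{ij}\partial_i\partial_j+\sum b^i\partial_i$, with $\deg\Gamma\le2$, $\deg b\le1$, $\Gamma(e)=0$, and $\Gamma\ge0$ on $H$. If a real polynomial $f$, restricted to $H$, has a local maximum at $x$, then*
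$$Lf(x)\le0,\qquad \Gamma(x)\nabla f(x)=0. \tag{3.4}$$
*For $v\in\mathcal T$ and $\tau\ge0$, the operator $\exp(\tau L_v)$ preserves nonnegativity on $H$.*

*Proof.* It is enough to treat $L_v=\lim(T_{y_n}-I)/\varepsilon_n$. Let $f$ vanish to third order at $x\in H$. By (H2),
$$|T_{y_n}f(x)|\le o(1)\,T_{y_n}(|\cdot-x|^2)(x)=o(\varepsilon_n).$$
So for $|\nu|\ge3$ the coefficient $c_\nu$ vanishes on $H$, hence identically. Also $L1=0$, and $\Gamma(e)=0$ by (3.2).

At a local maximum, (H2) gives $T_{y_n}f(x)\le f(x)$ for large $n$, so $Lf(x)\le0$. Taking $f=-\ell^2$, with $\ell$ affine and $\ell(x)=0$, gives $\Gamma(x)\ge0$. The function $f+K(f-f(x))^2$ still has a local maximum at $x$ for every $K$, which gives the rest of (3.4). Finally, $\exp(\tau L_v)=\lim T_{y_n}^{\lfloor\tau/\varepsilon_n\rfloor}$. ∎

We write $\Gamma(f,g)=\nabla f\cdot\Gamma\nabla g=\frac12(L(fg)-fLg-gLf)$, and $\Gamma_v$ for the matrix of $L_v$. The adjoint $L^*$ in $L^2(\mu)$ acts on $\mathcal P$ with the conjugate eigenvalues. Integrating the identity
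$$L(fgh)=fL(gh)+gL(fh)-fgLh+2h\Gamma(f,g)$$
for arbitrary $h$ gives $L^*(fg)-fL^*g-gL^*f=2\Gamma(f,g)$. Hence
$$L-L^*\ \text{is a vector field with affine coefficients.} \tag{3.5}$$
We call $L$ *reversible* if $L=L^*$. In that case
$$\int fLg\,d\mu=-\int\Gamma(f,g)\,d\mu, \tag{3.6}$$
and the eigenvalues are nonpositive.

**Lemma 2.** *Let $L$ be a reversible generator with $\det\Gamma\not\equiv0$.*

*(i) $H$ is the closure of a union of components of $\{\det\Gamma\ne0\}$.*

*(ii) Suppose that $F=\det\Gamma$ is a product of distinct irreducible factors $F_i$, each with infinitely many real zeros, and that $F_i$ divides $\Gamma\nabla F_i$. Then $H$ is the closure of a single component, $\mu$ has on it the density*
$$\rho=\exp(Q)\prod|F_i|^{\alpha_i},$$
*and $L=\rho^{-1}\operatorname{div}(\rho\Gamma\nabla)$. Here $Q$ is a polynomial with $\deg Q\le4-\deg F$ and $\deg\Gamma\nabla Q\le1$.*

*Proof.* (i) If $x\in H$ is nearest to a point $z\notin H$, then $\Gamma(x)(x-z)=0$ by (3.4). Such points are dense in $\partial H$, so $\det\Gamma=0$ on $\partial H$. Thus $H\cap\{\det\Gamma\ne0\}$ is a union of components. We must show that it is dense in $H$.

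If $Lf=0$, then (3.6) gives $\Gamma\nabla f=0$ on $H$, so $f$ is constant. Therefore $\exp(\tau L)f\to\int f\,d\mu$ as $\tau\to\infty$. If $f$ vanishes on a nonempty relatively open subset of $H$, so does $Lf$, by (3.4) applied to $\pm f$. Then so does $\exp(\tau L)f$, and hence $\int f\,d\mu=0$. This is impossible for $f=(\det\Gamma)^2$.

(ii) Take $g$ in (3.6) to be a coordinate. This gives
$$\int(\Gamma\nabla f+bf)\,d\mu=0 \tag{3.7}$$
for polynomials $f$, and by approximation for $f\in C^1$.

Let $\Omega\subset H$ be a component. Replace $f$ by $f\chi(|F|/\varepsilon)1_\Omega$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $F$ divides $\Gamma\nabla F$, the term containing $\chi'$ is bounded and tends pointwise to zero as $\varepsilon\to0$. So (3.7) also holds for $\mu|_\Omega$, and $\int_\Omega Lh\,d\mu=0$ for all polynomials $h$. Hence $\int_\Omega P\,d\mu=0$ for every nonconstant $P\in\mathcal P$. It follows that $\mu|_\Omega=\mu(\Omega)\mu$, so $\mu(\Omega)=1$.

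On $\Omega$, (3.7) says that $\nabla\mu=\omega\mu$ in the sense of distributions, where $\omega=\Gamma^{-1}(b-\operatorname{div}\Gamma)$. So $\mu$ has a smooth positive density $\rho$ with $d\log\rho=\omega$, and $L$ has the stated form. The closed rational form $\omega$ has at most simple poles along the curves $F_i=0$, and its residues there are constants $\alpha_i$. Thus $\omega-\sum\alpha_i\,dF_i/F_i$ is a closed polynomial form $dQ$. The degree bounds follow from $\deg(F\omega)\le3$ and $\deg(\Gamma\omega)\le1$. ∎

**Lemma 3.** *Let $0\ne v\in\mathcal T$, and let $L_v$ be reversible with $\det\Gamma_v\equiv0$. Take affine coordinates $(s,t)$ with origin $e$ and $v=\partial_s$. Then $L_v=g\partial_s^2+b\partial_s$, where $g$ has a positive coefficient of $s$ and a negative coefficient of $s^2$. Moreover, $\mathcal T$ is not a ray.*

*Proof.* Since $L_v\neq0$, (3.6) shows that $\Gamma_v\ne0$. By unique factorization, $\Gamma_v=gVV^{\mathsf T}$ for a polynomial $g$ and a polynomial vector $V$, with $\deg g+2\deg V\le2$.

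Suppose that $\deg V=1$. Then $g$ is constant and $V(x)=Nx$ for a matrix $N\ne0$. By (3.4), $\ell(Nx)=0$ whenever $x$ maximizes a linear form $\ell$ on $H$. So both one-sided derivatives of $\tau\mapsto\max_H\ell(\exp(\tau N)x)$ vanish everywhere. The convex hull of $H$ is therefore invariant under $\exp(\tau N)$. It is compact with nonempty interior, so this group is conjugate to the rotations and $e$ is an interior point of the hull. This contradicts $|P|\le1=P(e)$ for a member $P$ of degree one.

So $V$ is constant. By (3.6), $L_v$ kills the linear form that annihilates $V$. By (3.2), $V$ is parallel to $v$. Thus $L_v=g\partial_s^2+b\partial_s$, with $b(0,0)=1$.

By (3.6) the kernel of $L_v$ is $\mathbb C[t]$, which is therefore spanned by members of $\mathcal P$. By (3.1), $\mu\{t=0\}=0$. One member of degree one depends only on $t$. Orthogonality and the normalization at $e$ then force both members of degree one to be real. The other member $X$ has eigenvalue $\partial_sX<0$, and $X\le1$ on $H$. Hence $s\ge0$ on $H\cap\{t=0\}$.

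Let $s_-(t_0)\le s_+(t_0)$ be the extreme values of $s$ on a nonempty slice $H\cap\{t=t_0\}$. Apply (3.4) to $\pm s-K(t-t_0)^2$ and let $K\to\infty$. We obtain
$$g(s_\pm(t_0),t_0)=0,\qquad b(s_+(t_0),t_0)\le0.$$
Some point of $H$ has $g>0$, and it lies strictly between two zeros of $g$ on its slice. So the coefficient of $s^2$ is negative. Next, $s_-(0)=0$, and $s_+(0)>0$ because $b(0,0)=1$. So the coefficient of $s$ is positive.

Since $\mu\{t=0\}=0$, there are points $(s_n,t_n)\to e$ in $H$ with $t_n\ne0$. Then $s_-(t_n)\to0$, and $g(s_-(t_n),t_n)=0$ gives $s_-(t_n)=O(|t_n|)$. So $\mathcal T$ contains a vector not parallel to $v$. ∎

If every generator is reversible, then $\mathcal T$ contains no opposite nonzero vectors, since the eigenvalues are nonpositive. There are thus three cases:

1. some generator is irreversible;
2. all generators are reversible and $\mathcal T$ spans the plane;
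3. all generators are reversible and $\mathcal T$ is a ray.

## 4 Eigenvalues and eigenfunctions: the irreversible case

Suppose that $L\ne L^*$ for some generator. The flow of the affine vector field (3.5) preserves all moments of $\mu$, and hence $\mu$ itself. Choose a complex coordinate $z$ in which $\mu$ has mean zero and scalar covariance. The flow is then the group of rotations.

Each member of $\mathcal P$ is an eigenfunction of the rotations, so it has the form $z^jp(u)$ or $\bar z^jp(u)$, where $u=|z|^2$. The members of degree one show that we may take $e=1$, and that then $|z|\le1$ on $H$. By (3.1), applied to the radial members, the unit circle is $\mu$-null. Rotation invariance now shows that the inward normal $w=-1$ belongs to $\mathcal T$.

The operator $L_w$ commutes with rotations. So $\Gamma_w(u,u)$ and $L_wu$ are polynomials in $u$, of degrees at most $2$ and $1$. At the origin $\Gamma_w$ is a scalar matrix, say $\frac c4I$. At $e$ we have $\Gamma_w=0$ and $L_wu=-2$. Hence
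$$\Gamma_w(u,u)=cu(1-u),\qquad L_wu=c-(c+2)u.$$
For the moments $m_n=\int u^nd\mu$, the relation $\int L_wu^n\,d\mu=0$ reads
$$(cn+2)m_n=cn\,m_{n-1}.$$
The case $n=1$ gives $c>0$. These are the moments of the weight $(1-|z|^2)^\alpha$ with $\alpha=2/c-1$. Rotation invariance identifies $\mu$, and orthogonality identifies the factors $p(u)$. This is class I.

## 5 Eigenvalues and eigenfunctions: a nondegenerate corner

Now let all generators be reversible and let $\mathcal T$ span the plane. The gradients $\nabla P(e)$ are then real, so the two members of degree one are real. Both are maximal at $e$, so $\mathcal T$ lies in a sector of angle less than $\pi$.

Choose coordinates $(s,t)$ with origin $e$ such that $\mathcal T$ lies in the positive quadrant and contains the unit vectors $v_1,v_2$. Let $(p,q)$ be the dual variables. We regard each $\Gamma_v$ as a quadratic form in $(p,q)$.

**The linear terms.** Put $G(v,w)=\partial_w\Gamma_v(e)$. This matrix is nonnegative for $v,w\in\mathcal T$. For linear $f,g$,
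$$\partial_wL_v(fg)(e)=2G(v,w)(f,g)+f(v)g(w)+f(w)g(v).$$
The left side is symmetric in $v,w$ by (3.2), so $G(v,w)=G(w,v)$.

Take $x_n\in H$ with $x_n/\varepsilon_n\to v_1$, and let $x_n'\in H$ be nearest to $z_n=\varepsilon_n(1,-1)$. Every limit point of $x_n'/\varepsilon_n$ lies in the quadrant, within distance $1$ of $(1,-1)$. So $x_n'/\varepsilon_n\to v_1$. By (3.4), $\Gamma_{v_i}(x_n')(x_n'-z_n)=0$. Dividing by $\varepsilon_n^2$ shows that $G(v_i,v_1)$ annihilates $dt$. Likewise $G(v_i,v_2)$ annihilates $ds$. The linear parts of $\Gamma_{v_1}$ and $\Gamma_{v_2}$ are therefore $g_1sp^2$ and $g_2tq^2$, with $g_i\ge0$.

Suppose that $g_i=0$. Then $\Gamma_{v_i}$ is homogeneous in $(s,t)$, and $\det\Gamma_{v_i}\not\equiv0$ by Lemma 3. Every component of $\{\det\Gamma_{v_i}\ne0\}$ is then unbounded, contrary to Lemma 2. So the generators $\mathcal L_i=L_{v_i}/g_i$ are defined, and their symbols are
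$$h_1=sp^2+Q_1,\qquad h_2=tq^2+Q_2,$$
where each $Q_i$ is homogeneous of degree two both in $(s,t)$ and in $(p,q)$.

**The quadratic terms.** Since $\mathcal L_1$ and $\mathcal L_2$ commute, $\{h_1,h_2\}=0$, where $\{f,g\}=f_pg_s-f_sg_p+f_qg_t-f_tg_q$. Separating degrees gives
$$\{sp^2,Q_2\}=\{tq^2,Q_1\},\qquad \{Q_1,Q_2\}=0. \tag{5.1}$$
The brackets with $sp^2$ and $tq^2$ multiply $s^it^jp^kq^l$ by $(2i-k)p$ and $(2j-l)q$. Comparing coefficients in the first equation gives
$$\begin{aligned}
Q_1&=(As^2+Est+Bt^2)p^2+(2Dst-4B's^2)pq+Cst\,q^2,\\
Q_2&=(A't^2+Dst+B's^2)q^2+(2Est-4Bt^2)pq+C'st\,p^2.
\end{aligned} \tag{5.2}$$
For the second equation put $a=sp$, $d=tq$, $u=tp$. Then
$$\begin{aligned}
Q_1&=Bu^2+Eau+(Aa^2+2Dad)+ad(Cd-4B'a)u^{-1},\\
Q_2&=(C'a-4Bd)u+(A'd^2+2Ead)+Dad^2u^{-1}+B'a^2d^2u^{-2}.
\end{aligned}$$
For functions $f,g$ of $(a,d)$ we have $\{fu^k,gu^l\}=(lg\,\delta f-kf\,\delta g)u^{k+l}$, where $\delta=\partial_d-\partial_a$. The coefficients of $u^3,u^2,u,1$ in $\{Q_1,Q_2\}$ now give
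$$\begin{gathered}
B(4B+C')=B(2E-A')=BD=BC=0,\qquad E^2=C'(D-A),\\
E(E-A')=C'D-4AB,\qquad CC'+14BB'=DE.
\end{gathered} \tag{5.3}$$
The mirror equations also hold. They are obtained by exchanging primed with unprimed letters and $D$ with $E$. Positive rescalings of $s$ and $t$, with the corresponding rescalings of the $h_i$, preserve the form (5.2). Up to exchanging $s$ and $t$ there are three possibilities.

**The square.** Let $B=B'=C=C'=0$. Then $D=E=0$. By Lemma 3 we may scale to $A=A'=-1$, so that $h_1=s(1-s)p^2$ and $h_2=t(1-t)q^2$. Lemma 2, applied to $\mathcal L_1+\mathcal L_2$, shows that $\mu$ is a product of Jacobi weights. Then $\mathcal L_1$, which by (3.6) is determined by $h_1$ and $\mu$, is the Jacobi operator in $s$. It has simple spectrum on each $\mathcal V_n$. This is class V.

**The biangle.** Let $B\ne0$. Then
$$C'=-4B,\quad A'=2E,\quad B'=C=D=0,\quad E^2=4AB.$$
The symbol $h_1$ is degenerate, so $A<0$ by Lemma 3, and $E\ne0$. The coefficient $t(1+2Et)$ of $q^2$ in $h_2$ vanishes where $t$ is largest on $H$, so $E<0$. Scale to $A=B=-\frac14$ and $E=-\frac12$. In the coordinates $\xi=1-t$, $\eta=1-(s+t)/2$ we get
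$$h_1=\tfrac14(\xi-\eta^2)p_\eta^2,\qquad h_1+h_2=\xi(1-\xi)p_\xi^2+\eta(1-\xi)p_\xi p_\eta+\tfrac14(1-\eta^2)p_\eta^2.$$
Lemma 2(ii) applies to the sum, with $4F=(1-\xi)(\xi-\eta^2)$. The quadratic part of the sum is $-(\xi p_\xi+\frac12\eta p_\eta)^2$, so the affine function $Q$ must be constant. Thus $\mu$ is the weight of class III. The polynomials of that class are eigenfunctions of $\mathcal L_1$ with the distinct eigenvalues $-\frac14k(k+2\beta+1)$, $0\le k\le n$. So they are the members of $\mathcal P$.

**The triangle.** Let $B=B'=0$ and $C\ne0$. We use
$$D^2=C(E-A'),\qquad D(D-A)=CE,\qquad CC'=DE.$$
If $D=0$, these give $h_2=tq^2$, contrary to Lemma 3. So $D\ne0$. With $\ell=1+As+A't$ they give
$$h_1=s\ell p^2+Cst(q+Dp/C)^2,\qquad h_2=t\ell q^2+(D-A)st(q+Dp/C)^2,$$
and $AD=-A'C$. The determinant of $h_1$ is $Cs^2t\ell$. By Lemma 2(i), $H$ is the triangle bounded by $st\ell=0$. Its angle at $e$ is the positive quadrant, so we may scale to $A=A'=-1$. Then
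$$h_1=s\ell p^2+\theta\, st(p-q)^2,\qquad h_2=t\ell q^2+(1-\theta)\,st(p-q)^2, \tag{5.4}$$
where $\theta=C$. Nonnegativity of the symbols gives $0<\theta\le1$.

The sum is $sp^2+tq^2-(sp+tq)^2$. As before, Lemma 2(ii) shows that $\mu$ has density proportional to $s^\alpha t^\beta\ell^\gamma$. If $\theta=1$, put $\xi=1-s$ and $\eta=\ell$. The polynomials of class IV are then eigenfunctions of $\mathcal L_2$ with the distinct eigenvalues $-k(k+\beta+\gamma+1)$, so $\mathcal P$ is class IV.

**Exclusion of the Heun polynomials.** For $0<\theta<1$ the operators (5.4) belong to the Heun bases on the triangle [11]. Commutativity cannot exclude them, so we return to the positivity of $\sigma_{x,y}$.

Put $\kappa=\alpha+1$ and $\lambda=\beta+1$, both positive. Replace $t$ by $\theta t$, and give $s$ and $t$ the weights $1$ and $2$. The parts of lowest weight of $\theta\mathcal L_2$ and $\mathcal L_1$ are
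$$\mathcal B=t\partial_t^2+\lambda\partial_t,\qquad \mathcal A=s\partial_s^2+\kappa\partial_s+s\mathcal B.$$

Let $f$ be a monomial of weight $k$. The polynomial $\Phi(x,y)=T_yf(x)$ satisfies $\mathcal L_i^x\Phi=\mathcal L_i^y\Phi$. So its component $\Psi$ of lowest total weight satisfies $\mathcal A^x\Psi=\mathcal A^y\Psi$ and $\mathcal B^x\Psi=\mathcal B^y\Psi$.

Write $y=(s',t')$. The second equation determines $\Psi$ from its restriction $\sum c_n(x)s'^n$ to $t'=0$. The two equations together give
$$(n+1)(n+\kappa)c_{n+1}=\mathcal Ac_n-\mathcal Bc_{n-1},\qquad c_{-1}=0. \tag{5.5}$$
Since $\Psi\ne0$, we have $c_0\ne0$. As $\Phi(x,0)=f(x)$, it follows that $\Psi$ has weight $k$ and $c_0=f$.

Let $(s,t)$ have the law $\sigma_{x,x}$ with $x=(\varepsilon,0)$, and put $(S,T)=(s/\varepsilon,t/\varepsilon^2)$. We have shown that every moment $\mathbb Ef(S,T)$ converges to $\sum_nc_n(1,0)$ as $\varepsilon\to0$. From (5.5) we find the following values, all later $c_n$ being zero.

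| $c_0=f$ | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|
| $t$ | $\lambda s/\kappa$ | $0$ | $0$ |
| $t^2$ | $2(\lambda+1)st/\kappa$ | $\dfrac{\lambda(\lambda+1)s^2}{\kappa(\kappa+1)}$ | $0$ |
| $s^2$ | $2(\kappa+1)s/\kappa$ | $1$ | $0$ |
| $s^2t$ | $\big(2(\kappa+1)st+\lambda s^3\big)/\kappa$ | $t+\dfrac{2\lambda(\kappa+2)s^2}{\kappa(\kappa+1)}$ | $\lambda s/\kappa$ |

Consequently
$$\operatorname{Var}T\to\frac{\lambda(\kappa-\lambda)}{\kappa^2(\kappa+1)},\qquad \operatorname{Cov}(S^2,T)\to-\frac{2\lambda}{\kappa^2(\kappa+1)}\ne0. \tag{5.6}$$
The variance of $S^2$ stays bounded, so the Cauchy–Schwarz inequality forces the first limit to be positive. Thus $\theta>0$ implies $\alpha>\beta$. Exchanging $s$ and $t$, we see that $\theta<1$ implies $\beta>\alpha$. Hence $0<\theta<1$ is impossible.

## 6 The degenerate case: a cusp

Finally let $\mathcal T$ be the ray spanned by $v$, and let $L=L_v$ be reversible. By Lemma 3, $\det\Gamma\not\equiv0$.

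**The region.** By Lemma 2(i), $H$ is semialgebraic and is the closure of its interior. Let $F$ be the product of the distinct irreducible factors of $\det\Gamma$ that vanish on an arc of $\partial H$. Then $F=0$ on $\partial H$. Near all but finitely many boundary points, $H$ is one side of the curve $F=0$. So $F$ divides $\Gamma\nabla F$, by (3.4).

The point $e$ is a singular point of $F=0$, since otherwise $\mathcal T$ would contain a half-plane. Join $e$ to a generic interior point of $H$ by a line. Near $e$ this line meets $H$ only at $e$, so it meets $\partial H$ in at least two other points. Hence $\deg F\ge4$, and $\det\Gamma$ is a constant multiple of $F$.

We claim that $\Gamma$ is positive definite in the interior of $H$. An interior zero $x_0$ of $\det\Gamma$ would be a local minimum, hence a singular point of $F=0$. The columns of $\Gamma$ are vector fields whose flows preserve the finite set of singular points, so $\Gamma(x_0)=0$. Since $\Gamma\ge0$ near $x_0$, it would be homogeneous quadratic about $x_0$. Then $\{\det\Gamma\ne0\}$ would have no bounded component. This proves the claim.

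By Lemma 2(ii), $H$ is the closure of one domain $\Omega$, and $\mu$ has density proportional to $\prod|F_i|^{\alpha_i}$. Result (A) applies to $\Omega$. Since $\mathcal T$ is a ray, $H$ is one of the six regions with cusps.

Each of these is the image of a surface $\Sigma$ under a map $\pi$ given by the basic invariants of a reflection group $W$. For VI and VII, $\Sigma$ is the plane and $\pi$ was given in Section 2. For the other four, $\Sigma$ is the unit sphere in $\mathbb R^3$ and $\pi=(\xi,\eta)$ is as follows.

| | Boundary | $\xi$ | $\eta$ | $W$ | $m$ |
|---|---|---|---|---|---|
| (a) | cuspidal cubic, secant | $x_1^2+x_2^2$ | $x_1^3-3x_1x_2^2$ | $A_2\times A_1$ | 3 |
| (b) | swallowtail | $\sum_{i<j}x_i^2x_j^2$ | $x_1x_2x_3$ | $A_3$ | 3 |
| (c) | cuspidal cubic, tangent | $\sum_{i<j}x_i^2x_j^2$ | $x_1^2x_2^2x_3^2$ | $B_3$ | 3 or 4 |
| (d) | parabola, tangent, secant | $x_1^2+x_2^2$ | $x_1^2x_2^2$ | $B_2\times A_1$ | 4 |

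Here $m$ is the number of mirrors through a point $o\in\Sigma$ over the cusp $e$. In VI we have $m=4$, and in VII $m=3$. In every case the Jacobian of $\pi$ vanishes simply on the mirrors and nowhere else.

The image $\Gamma'$ of the cometric of $\Sigma$ has degree at most $2$, and $F$ divides $\Gamma'\nabla F$. Along $F=0$ the ranges of $\Gamma$ and $\Gamma'$ lie in the tangent line. So $F$ divides $\operatorname{adj}(\Gamma)\Gamma'$, which has degree at most $4$. Thus $\Gamma^{-1}\Gamma'$ is a constant matrix, and it has a positive eigenvalue $c$.

It follows that $\Gamma'-c\Gamma=gVV^{\mathsf T}$, with $V$ constant and $\deg g\le2$. If $g\ne0$, each $F_i$ either divides $g$ or defines a line parallel to $V$. Then $F=0$ contains two parallel lines, which is false in all six cases. So, after scaling $v$, the lift of $L$ to $\Sigma$ is
$$\Delta+\nabla\log\varrho\cdot\nabla,\qquad \varrho=(\rho\circ\pi)\,|\operatorname{Jac}\pi|. \tag{6.1}$$

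On region VI, the eigenvalues (2.1) are distinct for fixed $n$, since $\alpha,\beta>-1$. So $\mathcal P$ is class VI. For the other five regions we need a second operator, which we obtain by differentiating across the cusp.

**Lemma 4.** *For every $w\in\mathbb R^2$, $L_w$ is a differential operator of order at most $m$.*

*Proof.* We first describe $\exp(\tau L)$ at $e$ for small $\tau$. In normal coordinates at $o$, $\varrho$ is a smooth positive multiple of $\varrho_0=\prod_1^m|\ell_j|^{\kappa_j}$, where the linear forms $\ell_j$ define the mirrors. Integrability gives $\kappa_j>-1$ and $\sum\kappa_j>-2$.

Let $L^0=\Delta+\nabla\log\varrho_0\cdot\nabla$ on the Euclidean tangent plane. Let $\mu_0$ be the probability measure with density proportional to $\varrho_0\exp(-r^2/4)$. If $h$ is a homogeneous polynomial of degree $2j>0$, invariant under these reflections, then integration by parts gives
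$$\int L^0h\,d\mu_0=\tfrac12\int r\partial_rh\,d\mu_0=j\int h\,d\mu_0.$$
There are no boundary terms, by the bounds on the $\kappa_j$ and because the normal derivative of $h$ vanishes on the mirrors.

Let $\Phi\ne0$ be a real polynomial, and let $\varphi$, of degree $k$, be the leading term of $\Phi\circ\pi$ at $o$. By (6.1), $L$ lowers the order of vanishing at $o$ by at most two and acts on leading terms as $L^0$. So $L^j(\Phi^2)(e)=0$ for $j<k$, while
$$L^k(\Phi^2)(e)=(L^0)^k\varphi^2=k!\int\varphi^2d\mu_0>0.$$
Hence
$$\exp(\tau L)(\Phi^2)(e)\sim\tau^k\int\varphi^2\,d\mu_0\qquad(\tau\to0). \tag{6.2}$$

Now let a real polynomial $f$ vanish to order $m+1$ at $x\in H$, and put $\Phi=T_xf$. By (H1) and Jensen's inequality, $\Phi^2\le T_x(f^2)$ on $H$. The operator $\exp(\tau L)$ is positive and commutes with $T_x$, so
$$\exp(\tau L)(\Phi^2)(e)\le\exp(\tau L)(f^2)(x)=O(\tau^{m+1}).$$
The last estimate holds because $L$ has order two and $f^2$ vanishes to order $2m+2$. By (6.2), $\Phi\circ\pi$ vanishes to order at least $m+1$ at $o$.

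This forces $\nabla\Phi(e)=0$. Otherwise $\Phi$ could be taken as one of two local coordinates at $e$. Since $d\pi(o)=0$, the Jacobian of $\pi$ would then vanish to order at least $m+1$ at $o$, whereas its order is $m$.

Thus $L_wf(x)=\partial_w\Phi(e)=0$. So the coefficients in (3.3) with $|\nu|>m$ vanish on $H$, and hence identically. ∎

Fix $w$ not parallel to $v$, and put $M=L_w$. Then
$$M\ne c_1L+c_2L^2\quad\text{for all constants }c_1,c_2. \tag{6.3}$$
To see this, take coordinates with origin $e$, $v=\partial_s$ and $w=\partial_t$. At $e$ we have $Ms^2=Ls^2=0$, while $L^2s^2=2+2\partial_s\Gamma(s,s)>0$. This would force $c_2=0$. But $Mt=1$ and $Lt=0$ at $e$.

Consider any differential operator of order $k$ that commutes with $L$ and does not raise degrees. Its principal symbol has coefficients of degree at most $k$. Off the mirrors, it lifts to a $W$-invariant first integral $K$ of the geodesic flow on $\Sigma$. By (C), on one chamber $K$ is a polynomial in the linear integrals. Since $(\operatorname{Jac}\pi)^kK$ is analytic on $\Sigma$, the same expression holds on every chamber.

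**The four spherical regions.** Here $K$ is a homogeneous polynomial in the angular momentum $J=x\times p$, invariant under $J\mapsto\det(g)\,gJ$ for $g\in W$. Modulo powers of $|J|^2$, the invariants of degree at most $m$ are spanned by

- (a) $J_3^2$;
- (b) none;
- (c) $J_1^4+J_2^4+J_3^4$;
- (d) $J_3^2$ in degree two, and $J_3^4,\ J_3^2|J|^2,\ J_1^2J_2^2$ in degree four.

The value of $K$ on the covector $d\eta$, where $J=x\times\nabla\eta$, must have degree at most $k$ in $(\xi,\eta)$. This rules out all of these invariants.

In (a), $J_3^2=9(\xi^3-\eta^2)$ has degree three.

In (c), $\sum J_i^4=16\eta^2\sum_{\rm cyc}x_3^4(x_1^2-x_2^2)^4$. The last sum equals $\xi^2(1-2\xi)$ when $\eta=0$. So the term $-32\xi^3\eta^2$, of degree five, is present.

In (d),
$$J_3^2=4\eta(\xi^2-4\eta),\qquad |J|^2=4\eta(\xi-4\eta),\qquad J_1^2J_2^2=16\eta^3(1-\xi)^2.$$
The first expression has degree three. In a combination of $J_3^4$, $J_3^2|J|^2$ and $J_1^2J_2^2$, the monomials $\xi^4\eta^2$, $\xi^3\eta^2$ and $\xi^2\eta^3$ show in turn that the three coefficients vanish.

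So for $k\le m$ the symbol $K$ is a multiple of a power of $|J|^2$, the symbol of $L$. By Lemma 4, we can subtract multiples of $L^2$ and $L$ from $M$ until the order is zero. Since $M1=0$, this contradicts (6.3). None of the four regions occurs.

**The deltoid.** Here the coefficients of $K$ are polynomials on the plane and are periodic, so they are constants. Thus $K$ is a polynomial in the momenta invariant under $S_3$. The only such invariants of degree one, two or three are multiples of the symbols of $L$ and $\mathcal D$.

Lemma 4 therefore gives $M=c_1L+c_2\mathcal D$, and $c_2\ne0$ by (6.3). So the members of $\mathcal P$ are joint eigenfunctions of $L$ and $\mathcal D$. For fixed $i+j$, the eigenvalue (2.1) determines the unordered pair $\{i,j\}$. Since $\alpha>-5/6$, the eigenvalue (2.2) has the sign of $i-j$. The joint spectrum on $\mathcal V_n$ is thus simple, and $\mathcal P$ is class VII. This completes the classification. ∎

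## 7 Concluding remarks

**The parameters.** Gasper [8] proved that the $R_n^{(\alpha,\beta)}$ have a positive product formula exactly when $(\alpha,\beta)$ belongs to
$$\mathcal G=\{\alpha\ge\beta>-1:\ \beta\ge-\tfrac12\ \text{or}\ \alpha+\beta\ge0\}.$$
We apply this to the members of $\mathcal P$ that depend only on $|z|^2$ or on one coordinate. In classes III and IV we also apply it on the edge $\xi=1$. For $x,y$ on that edge, $\sigma_{x,y}$ is carried by the edge, because the member $R_1(2\xi-1)$ attains its maximum only there. This gives the necessary conditions below.

| Class | Condition |
|---|---|
| I | $\alpha\ge0$ |
| III | $\alpha\ge\beta+\frac12\ge0$ |
| IV | $\alpha\ge\beta+\gamma+1$ and $(\beta,\gamma)\in\mathcal G$ |
| V | $(\alpha,\beta),(\gamma,\delta)\in\mathcal G$ |

The hypergroups of [3, 15] show that these conditions are also sufficient in classes I, III and V, and in class IV when $\gamma\ge-\frac12$. Class VI occurs for the compact Grassmannians of rank two and for continuous families interpolating them [18]. Class VII occurs in the Example of Section 1. We have not determined the exact parameter ranges in classes VI and VII, or in class IV with $\gamma<-\frac12$.

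**The hypotheses.** Condition (H2) cannot be dropped. The little $q$-Legendre polynomials have a positive product formula [14], and their products in two variables satisfy (H1) on a countable set. Ordering by total degree is also part of the problem. It leaves out the polynomials of type $G_2$, which need a weighted degree; the diffusions for such degrees are classified in [17]. Finite families are outside the theorem as well. For the multivariate Krawtchouk polynomials, the hypergroup property is studied by Diaconis and Griffiths [7].

**Earlier work.** The idea of differentiating a product formula at the identity, used in Lemma 1, comes from the work of Connett, Markett and Schwartz [4, 5, 6]. The paper [6] is the closest predecessor of this one, and we claim no novelty for the disk case. The form of the density in Lemma 2 and the uniqueness of the cometric in Section 6 follow [2]. We included the arguments because $\mu$ is not assumed here to have a density.

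The classifications of Krall and Sheffer [16] and of Bakry, Orevkov and Zani [2] start from a differential operator. Such an operator need not determine a basis, and the list in [2] has eleven types of region. The conditions (H1) and (H2) produce the operator, select the basis, and leave six of Koornwinder's seven classes.
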